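\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\EE{\mathbb{E}}
\def\ZZ{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\d{\partial}
\def\eps{\varepsilon}
\def\cH{\mathcal{H}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Coexistence time and quasi-stationary distribution for multi-dimensional birth and death processes in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider multi-dimensional birth and death processes in a random environment, absorbed as soon as one species disappears, with a large carrying capacity $K$. For any number of species, we prove that the mean coexistence time is $K^{\theta+o(1)}$, where $\theta$ solves a variational problem built on the growth rates of rare species. We assume that the population is self-limited and that the environmental noise is non-degenerate, but nothing on the long time dynamics of the community or of its sub-communities. The exponent is positive if and only if the infinite population model has a stationary distribution with a finite negative moment. In this case the rescaled quasi-stationary distribution converges to this stationary distribution, and it is reached at an exponential rate independent of $K$. For stable Lotka--Volterra interactions the variational problem is explicit. It shows that the first extinction can be caused by the temporary collapse of another species.
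\end{abstract}

\section{Introduction}
\label{sec:intro}

This article asks how long the types of a large multi-type birth and death process coexist in a fluctuating environment, and what the population looks like in the meantime.

We write $\ZZ_+=\{0,1,\ldots\}$, $\NN=\{1,2,\ldots\}$, $(e_i)$ for the canonical basis of $\RR^r$ and $|\cdot|$ for the maximum norm. Products, exponentials and logarithms of vectors are taken coordinatewise, and $p\cdot v$ is the scalar product. A population with $r\geq1$ types is counted once a year, which gives a Markov chain $(N_t,t\in\ZZ_+)$ in $\ZZ_+^r$. The environments of successive years are independent copies of a pair $(\xi,\zeta)$ of independent random variables, with $\xi\in\RR^r$ and $\zeta$ in an arbitrary measurable space. Given its environment, a year has two stages. At \emph{recruitment}, each individual of type $i$ is replaced, independently of the others, by a Poisson number of individuals of type $i$ with mean $e^{\xi_i}$. Then, during a \emph{season} of length one, the population jumps
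$$
\text{from }n\text{ to }
\begin{cases}
n+e_i & \text{at rate }n_i\,b_i(n/K,\zeta),\\
n-e_i & \text{at rate }n_i\,d_i(n/K,\zeta).
\end{cases}
$$

The parameter $K\geq1$ is the size of the habitat. The individual birth and death rates $b_i$ and $d_i$ may describe competition, predation or mutualism, with random coefficients. A typical example is the competition term $(\sum_jc_{ij}(\zeta)x_j)^\gamma$ in $d_i(x,\zeta)$, considered in a constant environment by Champagnat and Villemonais~\cite{CV15}.

An extinct type never reappears, so coexistence ends at the hitting time $\tau_\d$ of $\d:=\ZZ_+^r\setminus\NN^r$. We shall see that there is exactly one quasi-stationary distribution, that is, one probability measure $\alpha_K$ on $\NN^r$ with $\PP_{\alpha_K}(N_t\in\cdot\mid t<\tau_\d)=\alpha_K$ for all $t$. It satisfies $\PP_{\alpha_K}(t<\tau_\d)=\rho_K^t$ for some $\rho_K\in(0,1)$. Our aim is to prove that
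\begin{equation}
\label{eq:power}
\EE_{\alpha_K}\tau_\d=\frac1{1-\rho_K}=K^{\theta+o(1)}\quad\text{as }K\to\infty,
\end{equation}
to identify $\theta$, to decide when it is positive, and to describe $\alpha_K$ and the speed at which it is reached.

In a constant environment and for fixed $K$, convergence to quasi-stationarity conditionally on coexistence was proved in~\cite{CV15,CV21}. Those results do not tell whether coexistence lasts long enough for this regime to be observed. For large $K$, it lasts an exponentially long time when the deterministic limit has an interior attractor; see~\cite{FS}, and~\cite{CCM} for the extinction of the whole population. In a random environment and for $K=\infty$, the theory of stochastic persistence~\cite{SBA,HN,BS} gives a sufficient condition for coexistence in terms of mean invasion rates. Classifications are known for three species~\cite{HNS} and for stable Lotka--Volterra diffusions~\cite{RO}. The finite and infinite population theories are reviewed in~\cite{Sch}.

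When both sources of noise are present, Lande~\cite{Lande} predicted a power law for a single species, and it has been argued that mean invasion rates do not determine the persistence time~\cite{PFCS}. The closest rigorous works are those of Hening, Qi, Shen and Yi~\cite{HQSY}, on one-dimensional diffusions, and of Prodhomme and Strickler~\cite{PS}. The latter prove~\eqref{eq:power} and the convergence of $\alpha_K$ for a multi-type SIS epidemic in a switching environment. In both works the absorbing set is the origin, and the exponent comes from the linearization at this point. Competitive and prey--predator models, absorbed when one species is lost, are proposed in~\cite{PS} as an open direction, and the speed of convergence to $\alpha_K$ is left open there. The difficulty is that the absorbing set now has $2^r-1$ faces, each with its own nonlinear dynamics, and that a path to extinction may visit several of them. We solve the problem for all $r$, under a non-degeneracy condition on $\xi$. This condition excludes the purely switching environments of~\cite{PS}.

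Several of our tools come from other fields. Costs which depend on the face of an orthant appear in the large deviations of queueing networks, in the work of Dupuis and Ellis~\cite{DE} and of Ignatiouk-Robert~\cite{IR}, who expresses them through convergence parameters. We obtain them from the subadditivity of Green functions, in the spirit of~\cite{Zerner}. We also use a state-dependent drift argument~\cite{MT} and, as in~\cite{PS}, Lyapunov functions which dominate negative powers of the densities. The main new argument is a radial perturbation of the trajectories (Proposition~\ref{prop:radial}). It is what allows us to make no stability assumption.

Section~\ref{sec:one} contains the results for general interactions and their proofs. Section~\ref{sec:two} makes the exponent explicit for Lotka--Volterra interactions. Section~\ref{sec:ext} relates it to the usual invasion criterion and extends the results to models with discrete generations.

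\section{General interactions with non-degenerate recruitment noise}
\label{sec:one}

We work under the following conditions.

\begin{hyp}
\label{hyp1}
\begin{description}
\item[\textmd{(H1)}] The functions $b_i,d_i\geq0$ are measurable, and locally Lipschitz in $x\in\RR_+^r$ uniformly in $\zeta$. There exist $\gamma,c,C>0$ and $w\in(0,1]^r$ such that, for all $x$ and $\zeta$,
$$
b_i+d_i\leq C(1+|x|^\gamma),\qquad\sum_{i=1}^rw_ix_i(b_i-d_i)\leq C|x|-c|x|^{1+\gamma}.
$$
\item[\textmd{(H2)}] The vector $\xi$ has a positive $C^1$ density $\varphi$ with $|\nabla\log\varphi(u)|\leq C(1+|u|)$, and $\EE e^{A|\xi|}<\infty$ for all $A>0$.
\end{description}
\end{hyp}

Condition (H1) says that large populations decline. Condition (H2) holds for every non-degenerate Gaussian vector, however small its variance.

We first describe the infinite population model. Let $x(s)$ solve $\dot x_i=x_i(b_i-d_i)(x,\zeta)$ with $x(0)=x$, and set $g(x,\zeta)=\int_0^1(b-d)(x(s),\zeta)\,ds$, so that $x(1)=xe^{g(x,\zeta)}$. The function $g$ is locally Lipschitz in $x$, uniformly in $\zeta$. By (H1), $m=w\cdot x$ satisfies $\dot m\leq Cm-cm^{1+\gamma}$ and $\frac d{ds}\log(1+m)\leq C-cm^\gamma$, with new constants. Hence
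\begin{equation}
\label{eq:g}
\sup_{x,\zeta}|xe^{g(x,\zeta)}|<\infty,\qquad|g(x,\zeta)|\leq C\int_0^1(1+|x(s)|^\gamma)\,ds\leq C'\log(2+|x|).
\end{equation}
The infinite population model is the chain on $\RR_+^r$ defined by
$$
X_t=X_0e^{S_t},\qquad S_t=\sum_{k=1}^t\Big(\xi_k+g(X_{k-1}e^{\xi_k},\zeta_k)\Big),
$$
where $(\xi_k,\zeta_k)$ is the environment of year $k$. When $X_{0,i}=0$, the coordinate $S_{t,i}$ is the cumulated growth rate of an infinitely rare invader of type $i$.

For a nonempty $J\subset\{1,\ldots,r\}$, let $\RR^J$ be the space of vectors vanishing outside $J$. Choose $x\in\RR_+^r$ such that $x_i=0$ exactly when $i\in J$, and define for $p,v\in\RR^J$
\begin{gather*}
\Lambda_J(p)=\lim_{\delta\downarrow0}\limsup_{t\to\infty}\frac1t\log\EE_x\big[e^{-p\cdot S_t};\ X_{t,j}\geq\delta\ \ \forall j\notin J\big],\\
\cC_J=\{p\in\RR^J:\Lambda_J(p)\leq0\},\qquad\ell_J(v)=\max_{p\in\cC_J}p\cdot v.
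\end{gather*}
We shall see that $\cC_J$ is convex and compact, contains $0$ and does not depend on $x$. Put $\ell_\emptyset(0)=0$ and $J(y)=\{i:y_i>0\}$. For $y,z\in\RR_+^r$, let
\begin{equation}
\label{eq:D}
D(y,z)=\inf_\omega\int_0^1\ell_{J(\omega(s))}(\omega'(s))\,ds,
\end{equation}
where $\omega$ runs over the Lipschitz paths from $y$ to $z$ in $\RR_+^r$. Note that $\omega'(s)\in\RR^{J(\omega(s))}$ at every point of differentiability in $(0,1)$. Finally, define
$$
\theta_i=\inf\{D(0,z):z_i=1\},\qquad\theta=\min_i\theta_i=\inf\{D(0,z):|z|=1\}.
$$
The last equality holds because $D$ is positively homogeneous. A point $y$ stands for populations of sizes $K^{1-y_i}$, so that $J(y)$ is the set of rare species, and species $i$ is lost when $y_i$ reaches $1$.

\begin{thm}
\label{thm:one}
Under Assumption~\ref{hyp1}, there is for each $K\geq1$ a unique quasi-stationary distribution $\alpha_K$, and the following holds.
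\begin{itemize}
\item[(i)] The estimate~\eqref{eq:power} is true, and $\sup_{n\in\NN^r}\EE_n\tau_\d=K^{\theta+o(1)}$.
\item[(ii)] We have $\theta>0$ if and only if $X$ has a stationary distribution $\pi$ on $(0,\infty)^r$ with $\sum_i\int x_i^{-p}\,d\pi<\infty$ for some $p>0$. In this case $\pi$ is unique,
$$
\theta_i=\sup\Big\{p>0:\int x_i^{-p}\,\pi(dx)<\infty\Big\},
$$
and the law of $N_0/K$ under $\alpha_K$ converges weakly to $\pi$.
\item[(iii)] If $X$ has no stationary distribution on $(0,\infty)^r$, then $\theta=0$ and $\alpha_K(\min_in_i\geq\delta K)\to0$ for all $\delta>0$.
\end{itemize}
\end{thm}

\begin{thm}
\label{thm:meta}
Suppose that Assumption~\ref{hyp1} holds and that $\theta>0$.
\begin{itemize}
\item[(i)] For all $M>0$, there exist $C,A,\lambda>0$ such that, for all large $K$, all $n\in\NN^r$ with $|n|\leq MK$ and all $t\geq0$,
$$
\big\|\PP_n(N_t\in\cdot\mid t<\tau_\d)-\alpha_K\big\|_{TV}\leq C\Big(\frac K{\min_in_i}\Big)^Ae^{-\lambda t}.
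$$
\item[(ii)] Let $N_0=n^K$ with $n^K/K\to x\in(0,\infty)^r$. Then $(1-\rho_K)\tau_\d$ converges in law to an exponential variable of mean $1$, and its mean converges to $1$. Moreover $\PP_{n^K}(N_{\tau_\d,i}=0)\to0$ for each $i$ such that $\theta_i>\theta$.
\end{itemize}
\end{thm}

\begin{rem}
When $\theta>0$, the quasi-stationary regime is thus reached in a time $O(\log K)$, and in a time $O(1)$ from macroscopic initial conditions, whereas it lasts $K^{\theta+o(1)}$. Neutral competition, the second case of~\cite{CV15}, falls on the other side. If $(b_1-d_1)-(b_2-d_2)$ does not depend on $x$, then $\log(X_{t,1}/X_{t,2})$ is a non-degenerate random walk and Theorem~\ref{thm:one}(iii) applies.
\end{rem}

The rest of this section is devoted to the proofs. The positive constants $c,C$ may change from line to line and never depend on $K$. We fix $M\geq1$ larger than the supremum in~\eqref{eq:g} and large enough for Proposition~\ref{prop:year}(a) below. It can be increased at will.

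\subsection{Green functions in logarithmic coordinates}

For $J\subset\{1,\ldots,r\}$ and $y\in\RR^r$, let $x^J(y)$ have coordinates $Me^{-y_j}\one_{j\notin J}$, and set
$$
E_J=\{y\in\RR^r:y_j\geq0\ \ \forall j\notin J\},\qquad\Delta_J(y)=-\xi-g(x^J(y)e^\xi,\zeta).
$$
Let $Y^J$ be the chain which jumps from $y$ to $y+\Delta_J(y)\in E_J$, and let $Q_J$ be its kernel. Then $x^J(Y^J)$ is the chain $X$ without the species of $J$, and $Y_t^J=Y_0^J-S_t$. The kernel $Q_J$ commutes with translations by $\RR^J$. We omit $J$ when it is empty, so that $E=\RR_+^r$ and $Y=-\log(X/M)$.

We collect four facts. First, by~\eqref{eq:g}, $|\Delta_J(y)|\leq\chi:=C(1+|\xi|)$ for $y\in E_J$. We write $\chi_t$ for the value of $\chi$ in year $t$. For $\eps>0$, choose $\kappa_\eps>0$ with $\EE e^{\kappa_\eps\chi}\leq e^{\eps/2}$. Then
\begin{equation}
\label{eq:travel}
\sum_{t\geq1}e^{-\eps t}\,\PP(\chi_1+\cdots+\chi_t\geq a)\leq C_\eps e^{-\kappa_\eps a},\quad\forall a\in\RR.
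\end{equation}

Second, the change of variable $z=y-\xi$ gives, for $f\geq0$,
\begin{equation}
\label{eq:convol}
Q_Jf(y)=\int\varphi(y-z)F(z)\,dz,\qquad F(z):=\EE f\big(z-g(x^J(z),\zeta)\big).
\end{equation}
With $Z_v=\varphi(\xi+v)/\varphi(\xi)$, we deduce from this and (H2) that, for $|v|\leq1$,
\begin{equation}
\label{eq:shift}
Q_Jf(y+v)=\EE\big[Z_vf(y+\Delta_J(y))\big],\qquad\EE Z_v=1,\qquad|Z_v-1|\leq|v|e^{C\chi}.
\end{equation}

Third, let $a_0=1+\sup_{|x|\leq eM,\,\zeta}|g(x,\zeta)|$, and $B(z)=\{y\in E_J:|y-z|\leq a_0\}$ for $z\in E_J$. If $|z'-z|\leq1$, then $z'-g(x^J(z'),\zeta)\in B(z)$. So, for each $R$, there is $c_R>0$ such that
\begin{equation}
\label{eq:step}
Q_J(y,B(z))\geq c_R\quad\text{for all }y,z\in E_J\text{ with }|y-z|\leq R.
\end{equation}

Fourth, let $\cH_A$ be the set of positive functions whose logarithm is $A$-Lipschitz. Such a function on $E_J$ is extended to $\RR^r$ by composition with the coordinatewise projection on $E_J$. Let $\Delta_k,\Delta_k'$ be random vectors such that $\EE(e^{2A|\Delta_k|}+e^{2A|\Delta_k'|})$ is bounded and $\Delta_k-\Delta_k'\to0$ in probability. Then
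\begin{equation}
\label{eq:perturb}
\frac{\EE h(y+\Delta_k)}{\EE h(y+\Delta_k')}\longrightarrow1\quad\text{uniformly in }y\in\RR^r\text{ and }h\in\cH_A.
\end{equation}
Indeed, $\EE h(y+\Delta_k')\geq ch(y)$, and $|h(y+\Delta_k)-h(y+\Delta_k')|$ is at most $h(y)(e^{A|\Delta_k|}+e^{A|\Delta_k'|})(1\wedge A|\Delta_k-\Delta_k'|)$.

The following Harnack inequality produces functions of $\cH_A$.

\begin{lem}
\label{lem:harnack}
For each $C_*\geq1$ there is $A>0$ with the following property. If $f>0$ is measurable on $E_J$, $f(y)=O(e^{|y|})$ and $f/C_*\leq Q_Jf\leq C_*f$ on $E_J$, then $Q_Jf\in\cH_A$ on $E_J$.
\end{lem}

\begin{proof}
The constants below do not depend on $f$. Let $u=Q_Jf$, $m(y)=\inf_{B(y)}u$ and $I_R(y)=\int_{|z-y|\leq R}F(z)\,dz$, with $F$ as in~\eqref{eq:convol}. Since $\varphi$ is positive and continuous, $m(y')\geq c_RI_R(y)$ when $|y'-y|\leq1$. Also $F\geq m(y)/C_*$ on the unit ball around $y$, so $I_1(y)\geq m(y)/C_*$. Thus $m(y')\geq cm(y)$ when $|y'-y|\leq1$. As $E_J$ is convex, there is $A_1\geq1$ such that $m(y')\leq e^{A_1(1+|y'-y|)}m(y)$ for all $y,y'\in E_J$.

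Splitting according to the size of $\xi$, we get
$$
u(y')\leq C_R\,m(y')+C_*\EE\big[u(y'+\Delta_J(y'));\ |\xi|>R\big].
$$
Fix $y$ and let $s=\sup_{y'}e^{-A_1|y'-y|}u(y')$, which is finite. Then
$$
s\leq C_Re^{A_1}m(y)+C_*s\,\EE[e^{A_1\chi};\ |\xi|>R].
$$
For $R$ large the last term is at most $s/2$. Hence $u(y')\leq Ce^{A_1|y'-y|}u(y)$. By~\eqref{eq:shift}, for $|v|\leq1$,
$$
u(y+v)\leq u(y)+|v|C_*\EE\big[e^{C\chi}u(y+\Delta_J(y))\big]\leq(1+A|v|)\,u(y).\qedhere
$$
\end{proof}

For $\eps\in(0,1]$ and $y,z\in E_J$, define
$$
G_J^\eps(y,z)=\sum_{t\geq1}e^{-\eps t}\,\PP_y\big(Y_t^J\in B(z)\big)\leq1/\eps.
$$

\begin{lem}
\label{lem:green}
There is $A_0$, independent of $\eps$ and $J$, such that $G=G_J^\eps$ and $h=G(\cdot,z)$ satisfy, for all $y,z,z'\in E_J$:
\begin{itemize}
\item[(a)] $h\in\cH_{A_0}$ and $ce^{-A_0|y-z|}\leq G(y,z)\leq C_\eps e^{-\kappa_\eps|y-z|}$;
\item[(b)] $G(y,z)G(z,z')\leq C_\eps G(y,z')$;
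\item[(c)] $Q_Jh\leq e^\eps h$, and for each $\eps'<\eps$ there is $R$, independent of $z$, such that $Q_Jh(y)\geq e^{\eps'}h(y)$ when $|y-z|\geq R$.
\end{itemize}
\end{lem}

\begin{proof}
We have $e^\eps h=Q_Jf$ with $f=\one_{B(z)}+h$. By~\eqref{eq:step}, $h\geq c$ on $B(z)$, so that $h\leq f\leq Ch$. Lemma~\ref{lem:harnack} and~\eqref{eq:travel} give (a).

Let $\sigma$ be the first time $t\geq1$ spent in $B(z)$. By the strong Markov property and (a), $G(y,z)\leq C_\eps\EE_ye^{-\eps\sigma}$ and $G(y,z')\geq e^{-A_0a_0}G(z,z')\,\EE_ye^{-\eps\sigma}$. This gives (b).

Finally, $e^\eps h(y)-Q_Jh(y)=Q_J(y,B(z))\leq\PP(\chi\geq|y-z|-a_0)$. This is $o(e^{-A_0|y-z|})$, which gives (c).
\end{proof}

Let $\ell_J^\eps$ be the support function of $\{\Lambda_J\leq\eps\}$, and define $D^\eps$ by~\eqref{eq:D} with $\ell_J^\eps$ in place of $\ell_J$.

\begin{prop}
\label{prop:green}
For all $\eps\in(0,1)$, locally uniformly on $E\times E$,
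$$
-\frac1L\log G^\eps(Ly,Lz)\xrightarrow[L\to\infty]{}D^\eps(y,z).
$$
Moreover $D^\eps\downarrow D$ locally uniformly as $\eps\downarrow0$. The function $D$ satisfies the triangle inequality, and $0\leq D(y,z)\leq A_0|y-z|$.
\end{prop}

\begin{proof}
\textit{Step 1: The cost on one face.}\\
Let $J\neq\emptyset$. By Lemma~\ref{lem:green}(b) and translation invariance, $v\mapsto-\log G_J^\eps(0,v)$ is subadditive on $\RR^J$, up to an additive constant. With Lemma~\ref{lem:green}(a), this shows that $-L^{-1}\log G_J^\eps(y,Lv)$ converges, locally uniformly in $v$, to a sublinear function $m(v)\geq\kappa_\eps|v|$ which does not depend on $y\in E_J$. We claim that $m=\ell_J^\eps$.

We may assume that the point used to define $\Lambda_J$ is $x^J(y)$, with $y\in E_J$ vanishing on $J$. By~\eqref{eq:step}, the upper limit in the definition of $\Lambda_J$ is the same for all $\delta\leq Me^{-a_0}$. Hence $\Lambda_J(p)=\limsup t^{-1}\log\phi_t(p)$, where
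$$
\phi_t(p)=\EE_y\big[e^{p\cdot Y_t^J};\ Y_{t,j}^J\leq a_0\ \ \forall j\notin J\big].
$$
The function $\Lambda_J$ is finite, by~\eqref{eq:step} and the bound on the increments. It is convex, and $\Lambda_J(0)\leq0$. By Fubini's theorem, for some $c(p)>0$,
$$
\int_{\RR^J}e^{p\cdot v}G_J^\eps(y,v)\,dv=c(p)\sum_{t\geq1}e^{-\eps t}\phi_t(p).
$$
The set $\cC=\{p:p\cdot v\leq m(v)\ \forall v\}$ is a compact convex neighbourhood of $0$ with support function $m$. The integral is finite in the interior of $\cC$ and infinite outside $\cC$. Therefore $\{\Lambda_J<\eps\}\subset\cC\subset\{\Lambda_J\leq\eps\}$. Since $\Lambda_J$ is convex and $\Lambda_J(0)<\eps$, the last set is the closure of the first one. This proves the claim.

Intersecting over $\eps$, we obtain the announced properties of $\cC_J$, and $\ell_J^\eps\downarrow\ell_J$. Note also that $\eps\mapsto\ell_J^\eps(v)$ is concave, hence continuous on $(0,1)$.

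\medskip\noindent\textit{Step 2: Limit points have geodesics.}\\
We now take $J=\emptyset$. By Lemma~\ref{lem:green}(a,b), the functions $-L^{-1}\log G^\eps(Ly,Lz)$ are $A_0$-Lipschitz in each variable, up to an error $O(1/L)$. Let $\bar D$ be a locally uniform limit along a sequence $L\to\infty$. It satisfies the triangle inequality and $\kappa_\eps|y-z|\leq\bar D(y,z)\leq A_0|y-z|$. We have to prove that $\bar D=D^\eps$.

Let $0<\delta<|y-z|$ and $\eta>0$, and let $\sigma$ be the first time when $|Y_t-Ly|\geq\delta L$. For large $L$, the set $B(Lz)$ is not visited before $\sigma$, so
$$
G^\eps(Ly,Lz)\leq C\,\EE_{Ly}\big[e^{-\eps\sigma}G^\eps(Y_\sigma,Lz)\big].
$$
The event $\{\chi_\sigma>\eta L\}$ contributes at most $C_\eps\PP(\chi>\eta L)$, which is superexponentially small. On its complement, $Y_\sigma$ lies in one of $O(L^r)$ sets $B(Ly')$ with $\delta\leq|y'-y|\leq\delta+\eta$. Each of them contributes at most $CG^\eps(Ly,Ly')G^\eps(Ly',Lz)$. Letting $L\to\infty$ and then $\eta\to0$, we find $y'\in E$ such that
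$$
|y'-y|=\delta,\qquad\bar D(y,y')+\bar D(y',z)=\bar D(y,z).
$$
Repeat this from $y'$ until the current point is within $\delta$ of $z$, and then go to $z$. We obtain a polygonal line of length at most $\bar D(y,z)/\kappa_\eps$, along whose vertices $\bar D$ is additive. Parametrize it at constant speed and let $\delta\to0$. The Arzel\`a--Ascoli theorem gives a Lipschitz path $\omega$ from $y$ to $z$ with
\begin{equation}
\label{eq:geodesic}
\bar D(\omega(s),z)-\bar D(\omega(s'),z)=\bar D(\omega(s),\omega(s')),\quad\forall s\leq s'.
\end{equation}

\noindent\textit{Step 3: Local form of $\bar D$.}\\
Let $y\in E\setminus\{0\}$, $J=J(y)$ and $\eta=\frac12\min_{i\in J}y_i$. Let $v\in\RR^J$ with $|v|<\eta(1\wedge(\kappa_{\eps/2}/A_0))$. We claim that $\bar D(y,y+v)=\ell_J^\eps(v)$.

Put $z=L(y+v)$ and $\Omega=\{y'\in E:|y'-Ly|\leq\eta L\}$. This set is unchanged if $E$ is replaced by $E_J$. Uniformly on $\Omega$, $\Delta_J-\Delta\to0$ in probability as $L\to\infty$. Let $(J_1,J_2)$ be $(J,\emptyset)$ or $(\emptyset,J)$, let $\eps/2\leq\eps_2<\eps_1\leq1$, and let $h=G_{J_1}^{\eps_1}(\cdot,z)$. By Lemma~\ref{lem:green}(c) and~\eqref{eq:perturb}, there is $R$ such that, for large $L$,
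$$
Q_{J_2}h\geq e^{\eps_2}h\quad\text{on }\{y'\in\Omega:|y'-z|\geq R\}.
$$
Let $\sigma$ be the exit time of $Y^{J_2}$ from this set. Optional stopping gives $h(Ly)\leq\eps_1^{-1}\EE_{Ly}e^{-\eps_2\sigma}$. We use~\eqref{eq:step} if the exit takes place near $z$, and~\eqref{eq:travel} otherwise. This yields
$$
G_{J_1}^{\eps_1}(Ly,z)\leq CG_{J_2}^{\eps_2}(Ly,z)+Ce^{-\kappa_{\eps/2}\eta L}.
$$
The left side is at least $ce^{-A_0|v|L}$, so the last term is negligible. By Step~1, $\ell_J^{\eps'}(v)\leq\bar D(y,y+v)\leq\ell_J^{\eps''}(v)$ whenever $\eps/2\leq\eps'<\eps<\eps''\leq1$. The claim follows by continuity.

\medskip\noindent\textit{Step 4: Conclusion.}\\
For any Lipschitz path $\omega$ from $y$ to $z$ and almost every $s$, Step~3 gives
$$
\bar D(\omega(s),\omega(s+u))=u\,\ell_{J(\omega(s))}^\eps(\omega'(s))+o(u)\quad\text{as }u\downarrow0.
$$
By the triangle inequality, $-\frac d{ds}\bar D(\omega(s),z)\leq\ell_{J(\omega(s))}^\eps(\omega'(s))$ almost everywhere, with equality for the path of~\eqref{eq:geodesic}. Integrating, we get $\bar D=D^\eps$. Dominated convergence along each path shows that $D^\eps\downarrow D$. The other assertions follow, since all the $D^\eps$ are $A_0$-Lipschitz in each variable.
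\end{proof}

\subsection{Radial perturbation and Lyapunov functions}

Dilations preserve every face of $E$. The next result uses this to show that a typical trajectory can be pushed outwards or inwards at speed $\delta$, for a cost of order $\delta^2$ per unit of time.

\begin{prop}
\label{prop:radial}
There exist $C_0>0$ and, for each $\delta\in[-\frac12,\frac12]$, a number $u_\delta\in(0,1]$ with the following property. Let $u\in(0,u_\delta]$ and $\eta>0$. There is $c>0$ such that, for all large $L$ and all $y\in[0,1]^r$, the point $y'=Y_{\lfloor uL\rfloor}/L$ satisfies
$$
|y'-y|\leq2u\,\EE\chi\quad\text{and}\quad D\big(y,(1+\delta u)y'\big)\leq C_0\delta^2u+\eta
$$
with $\PP_{Ly}$-probability at least $1-e^{-cL}$.
\end{prop}

\begin{proof}
We require $2u_\delta\EE\chi\leq1$. Put $T=\lfloor uL\rfloor$ and $s_t=1+\delta t/L$. The event $\mathcal G=\{\chi_1+\cdots+\chi_T\leq2uL\,\EE\chi\}$ has probability at least $1-e^{-cL}$. On $\mathcal G$, the first inequality holds and $|Y_t|\leq2L$ for $t\leq T$.

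Let $h=G^\eps(\cdot,Lz)$, with $z\in E$ and $\eps\in(0,1)$. Since $\sup_{a\geq0}|e^{-sa}-e^{-a}|\to0$ as $s\to1$, we have $s\Delta(q)-\Delta(sq)\to0$ in probability, uniformly in $q\in E$. By~\eqref{eq:perturb}, we can choose $u_\delta$, independently of $z$ and $\eps$, such that for $t<T$ and $q\in E$,
$$
\EE_q\sqrt{h(s_{t+1}Y_1)}\leq e^{\delta^2}\,(Q\sqrt h)(s_{t+1}q).
$$
For $\delta=0$ this is an identity. If $|q|\leq2L$, then $s_{t+1}q=s_tq+v$ with $|v|\leq2|\delta|$. By~\eqref{eq:shift}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:green}(c),
$$
(Q\sqrt h)(s_{t+1}q)\leq\big(\EE Z_v^2\ Qh(s_tq)\big)^{1/2}\leq\big((1+C\delta^2)e^\eps h(s_tq)\big)^{1/2}.
$$
Iterating, we obtain with $C_0=C+2$
$$
\EE_{Ly}\big[\sqrt{h(s_TY_T)};\ \mathcal G\big]\leq e^{(C_0\delta^2u+\eps)L/2}\sqrt{G^\eps(Ly,Lz)}.
$$
Recall that $h\geq c$ on $B(Lz)$ and that $D^\eps\geq D$. By Proposition~\ref{prop:green}, uniformly in $|y|\leq1$ and $|z|\leq4$,
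$$
\PP_{Ly}\big(\mathcal G,\ s_TY_T\in B(Lz)\big)\leq\exp\Big(-\frac L2\big(D(y,z)-C_0\delta^2u-\eps-o(1)\big)\Big).
$$
Take $\eps<\eta/4$, and sum over the $O(L^r)$ points $z\in L^{-1}\ZZ_+^r$ such that $|z|\leq4$ and $D(y,z)\geq C_0\delta^2u+\eta/2$. Since $D$ is Lipschitz and $s_T=1+\delta u+O(1/L)$, the result follows.
\end{proof}

Pushing inwards shows that the chain has no trap deeper than $\theta$. Pushing outwards gives Lyapunov functions. We call $H$ a \emph{Lyapunov function} if $H\in\cH_A$ for some $A$, $H\geq1$, $H\to\infty$ at infinity in $E$, and $QH\leq\beta H+C$ on $E$ for some $\beta<1$ and $C$.

\begin{prop}
\label{prop:lyap}
\begin{itemize}
\item[(a)] For all $y\in[0,1]^r$, there is $z\in E$ with $|z|=1$ and $D(y,z)\leq\theta$.
\item[(b)] Assume that $\theta>0$. There is a Lyapunov function $V$ with $V(y)\leq Ce^{|y|}$. For all $i$ and $p\in(0,\theta_i)$, there is a Lyapunov function $H_{i,p}$ with $H_{i,p}(y)\geq e^{py_i}$.
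\end{itemize}
\end{prop}

\begin{proof}
(a) Let $y_*$ maximize $D(\cdot,0)$ on the compact set $\mathcal Z=\{y'\in[0,1]^r:D(y,y')=0\}$. If $|y_*|=1$ or $D(y_*,0)=0$, the result follows from the triangle inequality. Suppose that neither holds. Choose $\delta\in(0,\frac12]$ with $C_0\delta<D(y_*,0)$, and $u\leq u_0\wedge u_{-\delta}$ with $2u\,\EE\chi\leq1-|y_*|$. Apply Proposition~\ref{prop:radial} at $y_*$ with the parameters $0$ and $-\delta$. The two events intersect for large $L$. Letting $\eta\to0$, we find by compactness a point $y'\in[0,1]^r$ with $D(y_*,y')=0$ and $D(y_*,(1-\delta u)y')\leq C_0\delta^2u$. Then $y'\in\mathcal Z$, and by homogeneity
$$
D(y_*,0)\leq C_0\delta^2u+(1-\delta u)D(y',0)\leq C_0\delta^2u+(1-\delta u)D(y_*,0).
$$
This contradicts the choice of $\delta$.

(b) The function $W=D(0,\cdot)$ is homogeneous and $A_0$-Lipschitz, and $W(y)\geq\theta|y|$. Choose $\delta\in(0,\frac12]$ with $C_0\delta\leq\theta/4$, $u=u_\delta$ and $\eta=\theta\delta u/4$. Let $L=|y|$ be large and $T(y)=\lfloor uL\rfloor$. By Proposition~\ref{prop:radial}, with $\PP_y$-probability at least $1-e^{-cL}$,
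$$
(1+\delta u)W(Y_{T(y)})\leq W(y)+\theta\delta uL/2\leq(1+\delta u/2)W(y),
$$
and so $W(Y_{T(y)})\leq W(y)-c'L$. Using the Cauchy--Schwarz inequality on the complementary event, we get
$$
\EE_ye^{\kappa(W(Y_{T(y)})-W(y))}\leq e^{-\kappa c'L}+e^{-cL/2}\big(\EE e^{2\kappa A_0\chi}\big)^{L/2}.
$$
Hence there are $\kappa\in(0,1/A_0]$, $\lambda>0$ and $R_0\geq1/u$ such that
$$
\EE_ye^{\kappa W(Y_{T(y)})+\lambda T(y)}\leq e^{\kappa W(y)}\quad\text{for }|y|>R_0.
$$
Set $T_0=0$ and $T_{k+1}=T_k+T(Y_{T_k})$. The sequence $e^{\kappa W(Y_{T_k})+\lambda T_k}$, stopped when $|Y_{T_k}|\leq R_0$, is a supermartingale. If $\sigma$ is the entrance time of $Y$ in $[0,R_0]^r$, Fatou's lemma gives
$$
1\leq f(y):=\EE_ye^{\lambda\sigma}\leq e^{\kappa W(y)}\leq e^{|y|}.
$$
Let $V=Qf$. Then $V=e^{-\lambda}f$ outside $[0,R_0]^r$, while $f=1$ and $1\leq V\leq C$ on this cube. So Lemma~\ref{lem:harnack} applies, and $QV\leq e^{-\lambda}V+C$. Moreover $V\to\infty$, because $\sigma\to\infty$ in probability as $|y|\to\infty$.

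Now let $p<p'<\theta_i$ and $h(y)=\int_EG^\eps(y,z)e^{p'z_i}\,dz$. Since $W(z)\geq\theta_iz_i$, we have $D^\eps(0,z)-p'z_i\geq(1-p'/\theta_i)\theta|z|$. Thus $h(0)<\infty$ by Proposition~\ref{prop:green}. By Lemma~\ref{lem:green}, $h\in\cH_{A_0}$, $Qh\leq e^\eps h$ and $h(y)\geq ce^{p'y_i}$. Let $H=h^aV^{1-a}$ with $a=p/p'$. H\"older's inequality gives $QH\leq e^{a\eps-(1-a)\lambda/2}H$ outside a bounded set. For $\eps$ small, a multiple of $H$ has the required properties.
\end{proof}

\subsection{One year in a finite population}

From now on $L=\log(MK)$. We identify $n\in\NN^r$ with $y=-\log(n/(MK))$, so that $n_i=e^{L-y_i}$, and $y\in E$ means $|n|\leq MK$. We write $Y_t^K$ for the image of $N_t$ when $t<\tau_\d$.

\begin{prop}
\label{prop:year}
If $M$ is large enough, the following holds for all $A\geq1$.
\begin{itemize}
\item[(a)] For all $K\geq1$, $n\in\NN^r$ and $u\geq M$, $\PP_n(|N_1|>uK)\leq C_A(uK)^{-A}$.
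\item[(b)] For $K\geq K_A$, $n\in\NN^r$ with $|n|\leq MK$ and all $i$, $\EE_n\big[\big(\frac{1+N_{1,i}}{1+n_i}\big)^{\pm A}\big]\leq C_A$.
\item[(c)] Along any sequence $(K,n)$ with $|n|\leq MK$ and $\min_in_i\to\infty$, we have $Y_1^K-y-\Delta(y)\to0$ in probability, the environment being the same in both terms.
\end{itemize}
\end{prop}

\begin{proof}
Given $\zeta$, let $(N(t),t\in[0,1])$ be the process during the season and $\cL$ its generator. Put $s=w\cdot n/K$. The jumps of $s$ are at most $1/K$. By (H1), the total jump rate is at most $CKs(1+s^\gamma)$, and $\cL s\leq Cs-cs^{1+\gamma}$. In particular there is no explosion. Below, Dynkin's formula is applied to the process stopped outside a finite set, and the stopping is removed by Fatou's lemma.

(a) Let $m=M_0t^{-1/\gamma}$ with $M_0\geq2$, $v=s/m-1$, $j=1/(Km)$ and $f(t,n)=v_+^p$, where $p\geq\gamma+2$. For fixed $n$, $f$ vanishes for $t$ near $0$. Taylor's formula gives
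$$
(\d_t+\cL)f\leq pv_+^{p-1}\frac sm\Big(\frac1{\gamma t}+C-cs^\gamma\Big)+C_p\frac{s(1+s^\gamma)}m\,j\,(v+j)_+^{p-2}.
$$
If $v>0$, then $s^\gamma\geq M_0^\gamma/t$. So the large parenthesis is at most $-cs^\gamma/2$ if $M_0$ is large, independently of $p$. The last term vanishes unless $v>-j$, which implies $s\geq1$. Hence the right side is nonpositive unless $|v|\leq C_p'j$. In that case $s\leq Cm$, and the right side is at most $Cm^\gamma j^{p-1}\leq CK^{1-p}$. Therefore, whatever $N(0)$ is,
$$
\EE\Big(\frac{w\cdot N(1)}{KM_0}-1\Big)_+^p\leq C_pK^{1-p}.
$$
Markov's inequality with $p\geq A+1$ gives (a), provided that $M\min_iw_i\geq2M_0$.

(b) Let $U(n)=(1+s)^{A'}(1+n_i)^{\pm A}$. At a jump of $n_i$, the relative change of the second factor is at most $C_A/(1+n_i)$. Expanding the first factor to second order, we get
$$
\cL U\leq\Big(A'(C-cs^\gamma)+\Big(C_A+\frac{C_{A,A'}}K\Big)(1+s^\gamma)\Big)U.
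$$
Choosing first $A'$ and then $K_A$ large, we obtain $\cL U\leq CU$. Hence $\EE(1+N_{1,i})^{\pm A}\leq C\,\EE U(N(0))$. A Poisson variable $Z$ of mean $\mu$ satisfies $\EE(1+Z)^a\leq C_a(1+\mu)^a$ for all $a\in\RR$. By (H2), the ratios $(1+N_k(0))/(1+n_k)$ thus have bounded moments of all real orders. Since $|n|\leq MK$, so does $1+w\cdot N(0)/K$. We conclude by the Cauchy--Schwarz inequality.

(c) We may assume that $n/K$ converges, and we work conditionally on $(\xi,\zeta)$. Then $N_i(0)/(n_ie^{\xi_i})\to1$ in probability. By Kurtz's law of large numbers~\cite[Thm.\,11.2.1]{EK}, $N(t)/K$ converges in probability, uniformly on $[0,1]$, to the solution of the differential equation. In particular $\int_0^1(b-d)(N(t)/K,\zeta)\,dt-g(ne^\xi/K,\zeta)\to0$. The process
$$
\frac{N_i(t)}{N_i(0)}\exp\Big(-\int_0^t(b_i-d_i)(N(t')/K,\zeta)\,dt'\Big),
$$
stopped when $|N(t)|/K$ exceeds a large constant, is a martingale with variance $O(1/N_i(0))$. So it tends to $1$ in probability, which gives (c).
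\end{proof}

Let $P$ be the restriction to $\NN^r$ of the transition matrix of $N$, and let $\tilde Ph=P(h\one_E)$. For fixed $A$, large $K$, all states $y\in E$ and all $h\in\cH_A$, parts (a) and (b) give
\begin{equation}
\label{eq:kill}
\begin{gathered}
\PP_n(N_{1,i}=0)\leq C_Ae^{-A(L-y_i)},\qquad1-\tilde P1(y)\leq C_Ae^{-A(L-|y|)},\\
\tilde Ph(y)\leq C_Ah(y).
\end{gathered}
\end{equation}
By (b), events of vanishing probability contribute $o(h(y))$ to $Ph(y)$. So (c) and~\eqref{eq:perturb} imply that, for all $A,\eta>0$, there is $R$ such that
\begin{equation}
\label{eq:compare}
e^{-\eta}Qh(y)\leq\tilde Ph(y)\leq e^\eta Qh(y)\quad\text{if }h\in\cH_A,\ y\in E,\ |y|\leq L-R.
\end{equation}
We call the set of states $y\in E$ with $|y|>L-R$ the \emph{layer} of width $R$. In the layer some type has fewer than $e^R$ individuals, and they may all fail to recruit. Hence
\begin{equation}
\label{eq:layer}
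\PP_n(\tau_\d=1)\geq c_R\quad\text{in the layer of width }R.
\end{equation}
Finally, if $H$ is a Lyapunov function,~\eqref{eq:compare} provides $\beta<1$, $R$ and $R_1$ such that
\begin{equation}
\label{eq:drift}
\tilde PH(y)\leq\beta H(y)+C\one_{|y|\leq R_1}\quad\text{if }y\in E,\ |y|\leq L-R.
\end{equation}

\subsection{Proof of Theorems~\ref{thm:one} and~\ref{thm:meta}}

\noindent\textit{Step 1: The quasi-stationary distribution.}\\
All the entries of $P$ are positive, and its rows are uniformly tight by Proposition~\ref{prop:year}(a). So $\mu\mapsto\mu P$ is a compact operator on $\ell^1(\NN^r)$ with a positive kernel. By Jentzsch's theorem~\cite[V.5.2 and V.6.6]{Schaefer}, its spectral radius $\rho_K$ is a simple eigenvalue, and all other eigenvalues have smaller modulus. The left and right eigenvectors $\alpha_K\in\ell^1$ and $\eta_K\in\ell^\infty$ are positive, and we normalize them by $\alpha_K(1)=\alpha_K(\eta_K)=1$. Then $\alpha_K$ is quasi-stationary, and $\rho_K<1$ because $P1<1$. Any quasi-stationary distribution is a left eigenvector. Testing it against $\eta_K$ shows that its eigenvalue is $\rho_K$, so it equals $\alpha_K$.

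\medskip\noindent\textit{Step 2: Upper bound on the coexistence time.}\\
Fix $\eta>0$, and $\eps\in(0,1)$ such that $D^\eps\leq D+\eta$ on $[0,1]^r\times[0,1]^r$. Let $y\in E$ be a state, so that $|y|\leq L$. By Propositions~\ref{prop:lyap}(a) and~\ref{prop:green}, for $K$ large independently of $y$, there is $z\in E$ with $|z|=L$ such that $h=G^\eps(\cdot,z)$ satisfies $h(y)\geq e^{-(\theta+2\eta)L}$.

A point $y'$ with $|y'|\leq L-R$ is at distance at least $R$ from $z$. By Lemma~\ref{lem:green}(c) and~\eqref{eq:compare}, there is thus $R$, independent of $K$ and $z$, such that $\tilde Ph\geq e^{\eps/2}h$ at the states of $E$ outside the layer of width $R$. Let $\sigma\in[0,\infty]$ be the entrance time in this layer. Optional stopping and~\eqref{eq:layer} give
$$
h(y)\leq\eps^{-1}\EE_ne^{-\eps\sigma/2}\leq C\,\EE_ne^{-\eps\tau_\d/2}.
$$
From any other state, the chain jumps to $E$ or to $\d$ with probability at least $1/2$. Hence $\EE_ne^{-\eps\tau_\d/2}\geq q:=cK^{-\theta-2\eta}$ for all $n\in\NN^r$. With $T=\lceil\frac2\eps\log\frac2q\rceil$, this implies $\inf_n\PP_n(\tau_\d\leq T)\geq q/2$. By the Markov property, $\EE_n\tau_\d\leq2T/q$. As $\eta$ is arbitrary,
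\begin{equation}
\label{eq:upper}
\frac1{1-\rho_K}\leq\sup_n\EE_n\tau_\d\leq K^{\theta+o(1)}.
\end{equation}

\noindent\textit{Step 3: Lower bound on the coexistence time.}\\
There is nothing to prove if $\theta=0$. Otherwise, let $0<p<\theta$ and $H=\sum_iH_{i,p}$. This is a Lyapunov function with $H(y)\geq e^{p|y|}$. Take $\beta,R,R_1$ as in~\eqref{eq:drift} and define
$$
f=\big(1-C_1e^{-pL}H\big)_+\one_E.
$$
We choose $C_1$ so large that $f=0$ in the layer and, using~\eqref{eq:kill}, that $1-\tilde P1\leq(1-\beta)C_1e^{-pL}H$ on $E$. At a state where $f>0$,
$$
Pf\geq\tilde P1-C_1e^{-pL}\tilde PH\geq f-CK^{-p}\one_{|y|\leq R_1}.
$$
For large $K$, $f\geq1/2$ on $[0,R_1]^r$, so $Pf\geq(1-2CK^{-p})f$ everywhere. Integrating against $\alpha_K$ gives $1-\rho_K\leq2CK^{-p}$. Together with~\eqref{eq:upper}, this proves Theorem~\ref{thm:one}(i).

\medskip\noindent\textit{Step 4: A spectral gap independent of $K$.}\\
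Assume that $\theta>0$. Define $\bar V=V^a$ on the states of $E$ and $\bar V=K^2$ on the other states, where $a\in(0,1)$. In the layer associated with $V$, H\"older's inequality,~\eqref{eq:kill} and~\eqref{eq:layer} give
$$
\tilde PV^a\leq(1-c_R)^{1-a}C^aV^a.
$$
We fix $a$ so small that this factor is less than $1$. On the rest of $E$ we use~\eqref{eq:drift} and Jensen's inequality. Outside $E$ we use $\tilde P\bar V\leq CK$. Jumps to states outside $E$ contribute at most $C$ to $P\bar V$, by Proposition~\ref{prop:year}(a). Altogether, $P\bar V\leq\beta\bar V+C$ on $\NN^r$ for large $K$, with a new $\beta<1$. As $\rho_K\to1$, this implies
\begin{equation}
\label{eq:tight}
\alpha_K(\bar V)\leq C.
\end{equation}

Let $\hat P$ be the Markov matrix obtained by sending the chain to the state $n_*=(\lfloor MK\rfloor,\ldots,\lfloor MK\rfloor)$ instead of $\d$. It also satisfies $\hat P\bar V\leq\beta\bar V+C$. The environment $\xi$ and the state $n$ act on the transition only through $y-\xi$. On a set $\{\bar V\leq R'\}$, the density of $y-\xi$ is bounded below on the unit cube, uniformly for large $K$. So $\hat P(n,\cdot)\geq c_{R'}\nu_K$ on this set, for some probability measure $\nu_K$.

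We now use Harris' theorem in the form of~\cite{HM}. These drift and minorization conditions, with $R'>2C/(1-\beta)$, imply that $\hat P$ has an invariant probability $\hat\pi$, and that
$$
\|\hat P^t-\hat\Pi\|\leq C\beta_1^t,\qquad\text{where }\hat\Pi f=\hat\pi(f).
$$
Here $\|\cdot\|$ is the operator norm associated with $\sup|f|/\bar V$. The constants $C$ and $\beta_1<1$ depend only on those of the two conditions, hence not on $K$. Moreover, by~\eqref{eq:kill} and since $V\to\infty$,
$$
\|\hat P-P\|\leq\bar V(n_*)\sup_n\frac{1-P1(n)}{\bar V(n)}\xrightarrow[K\to\infty]{}0.
$$

Fix $\beta_2\in(\beta_1,1)$. The resolvent of $\hat P$ is bounded, uniformly in $K$, on $\{z\in\mathbb C:|z|\geq\beta_2,\ |z-1|\geq(1-\beta_2)/2\}$. By a Neumann series, the resolvent of $P$ exists there for large $K$ and differs from it by $o(1)$. So the Riesz projection of $P$ around $1$ is within $o(1)$ of $\hat\Pi$, and has rank one. By Step~1 it is $f\mapsto\eta_K\alpha_K(f)$. Integrating the resolvent on $|z|=\beta_2$, we obtain for $|f|\leq1$
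\begin{equation}
\label{eq:gap}
\big|P^tf-\rho_K^t\eta_K\alpha_K(f)\big|\leq C\beta_2^t\bar V,\qquad|\eta_K-1|\leq o(1)\bar V.
\end{equation}
Taking $f=1$ gives the limit law and the limit of the mean in Theorem~\ref{thm:meta}(ii).

It also follows from~\eqref{eq:gap} that the distance in Theorem~\ref{thm:meta}(i) is at most $C(\beta_2/\rho_K)^t\bar V(n)/\eta_K(n)$. It remains to bound $\eta_K$ from below. By Proposition~\ref{prop:year}, there is $R$ such that, from any state $z\in E$ with $|z|\leq L-R$, the event
$$
\{|\xi|\leq1,\ Y_1^K\in E,\ |Y_1^K-z|\leq a_0+1\}
$$
has probability at least $c$. Fix an integer $k\geq e^{R+a_0+2}$. Given a state $y\in E$, let $z$ correspond to $(kn_i\wedge\lfloor MK\rfloor)_i$, so that $|y-z|\leq\log k$. Shifting $\xi$ by $y-z$, we see that
$$
\PP_n\big(Y_1^K\in E,\ |Y_1^K|\leq(|y|-1)\vee(a_0+2)\big)\geq c'.
$$
For large $K$, $\eta_K\geq1/2$ on $[0,a_0+2]^r$. Since $\eta_K\geq P^t\eta_K$, we get $\eta_K(n)\geq\frac12(c')^{|y|+1}$. Thus $\bar V/\eta_K\leq Ce^{A|y|}$ on $E$ for some $A$, and Theorem~\ref{thm:meta}(i) follows.

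\medskip\noindent\textit{Step 5: The first species to disappear.}\\
Let $0<\theta<p'<p<\theta_i$ and $H=H_{i,p}$. We may assume that $M>|x|$. Let $\tilde\tau$ be the first time when the chain is absorbed or leaves $E$. Let $k_t$ be the number of visits, strictly before time $t$, to the layer associated with $H$. By~\eqref{eq:kill}, there is $C_2\geq1$ such that $\tilde PH\leq\beta C_2H$ in this layer. With~\eqref{eq:drift}, this shows that
$$
u_t=\EE_{n^K}\big[C_2^{-k_t}H(Y_t^K);\ t<\tilde\tau\big]
$$
satisfies $u_{t+1}\leq\beta u_t+C$. Hence $u_t\leq C$. By~\eqref{eq:kill} again,
$$
\PP_{n^K}(N_{t+1,i}=0,\ t<\tilde\tau,\ k_t\leq k)\leq C\,C_2^kK^{-p}.
$$
The chain survives $k$ visits to the layer with probability at most $(1-c_R)^k$. It leaves $E$ without being absorbed with probability at most $CK^{-p}$ per year. Summing over $t<K^{p'}$, we get
$$
\PP_{n^K}(N_{\tau_\d,i}=0)\leq C\,C_2^kK^{p'-p}+(1-c_R)^k+\PP_{n^K}(\tau_\d>K^{p'}).
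$$
Let $K\to\infty$, using~\eqref{eq:upper}, and then $k\to\infty$. This ends the proof of Theorem~\ref{thm:meta}.

\medskip\noindent\textit{Step 6: The stationary distribution and the limit of $\alpha_K$.}\\
We identify stationary distributions of $X$ on $(0,\infty)^r$ with those of $Y$, which are carried by $E$. By~\eqref{eq:convol}, the measures $Q(y,\cdot)$ are all equivalent, so there is at most one. If $\theta>0$, then $\sup_tQ^tH_{i,p}(0)<\infty$ for $p\in(0,\theta_i)$. As $Q$ is Feller, the Krylov--Bogoliubov argument gives a stationary distribution $\pi$, and $\int e^{py_i}d\pi<\infty$.

Conversely, suppose that $\pi$ is stationary and that $\int e^{py_i}d\pi<\infty$. By Lemma~\ref{lem:green}(a),
$$
cG^\eps(0,z)\leq\int G^\eps(y,z)\,\pi(dy)\leq\eps^{-1}\pi(B(z))\leq C_\eps e^{-pz_i}.
$$
Proposition~\ref{prop:green} gives $D(0,z)\geq pz_i$, that is, $\theta_i\geq p$. This proves the equivalence and the formula in Theorem~\ref{thm:one}(ii).

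Let $\alpha$ be a vague limit point of $\alpha_K$ in the coordinates $y\in\RR^r$, and let $f\geq0$ be continuous with compact support. By Proposition~\ref{prop:year}(c), which holds for every large $M$, $Pf-Qf\to0$ uniformly on compact sets. Since $\alpha_K(f)\geq\alpha_K(Pf)$, we get $\alpha\geq\alpha Q$. These two measures have the same mass, so $\alpha=\alpha Q$.

If $\theta>0$, then $\alpha$ has mass $1$ by~\eqref{eq:tight}, and $\alpha=\pi$. If there is no stationary distribution, then $\alpha=0$. In addition, $\rho_K\geq P(n,n)\geq c$ for $n=(1,\ldots,1)$, so that $\alpha_K(|n|>MK)\leq C/K$ by Proposition~\ref{prop:year}(a). Theorem~\ref{thm:one}(iii) follows. \qed

\section{Lotka--Volterra interactions with explicit costs}
\label{sec:two}

We now add the following conditions, where $\Gamma=(c_{ij})$ is a real matrix.

\begin{hyp}
\label{hyp2}
\begin{description}
\item[\textmd{(H3)}] We have $\gamma=1$ and $(b_i-d_i)(x,\zeta)=a_i(\zeta)-\sum_jc_{ij}x_j$.
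\item[\textmd{(H4)}] There is $w\in(0,1]^r$ such that $\sum_{i,j}w_iv_ic_{ij}v_j>0$ for all $v\in\RR^r\setminus\{0\}$.
\end{description}
\end{hyp}

Condition (H4) is known as Volterra--Lyapunov stability. It covers self-limited food chains, and all communities in which intra-specific competition is strong enough. We set $\psi(q)=\log\EE e^{-q\cdot(\xi+a(\zeta))}$ and $x^*=\Gamma^{-1}\EE(\xi+a(\zeta))$, and we write $q_J$ for the projection of $q$ on $\RR^J$.

\begin{thm}
\label{thm:two}
Under Assumptions~\ref{hyp1} and~\ref{hyp2}, for all $J\neq\emptyset$,
$$
\cC_J=\big\{q_J:\ q\in\RR^r,\ \psi(q)\leq0,\ (\Gamma^{T}q)_j\leq0\ \ \forall j\notin J\big\}.
$$
Moreover, $\theta>0$ if and only if $x^*\in(0,\infty)^r$.
\end{thm}

The last condition is the coexistence criterion obtained for diffusions in~\cite{RO}. For Gaussian noise,~\eqref{eq:D} becomes a variational problem of the kind studied for reflected Brownian motion in~\cite{ADH}, where broken optimal paths also occur. We shall use the following consequence of~\eqref{eq:D}, valid for any $q\in\RR_+^r$:
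\begin{equation}
\label{eq:linear}
q_J\in\cC_J\ \ \forall J\neq\emptyset\quad\Longrightarrow\quad D(0,z)\geq q\cdot z\ \text{ and }\ \theta_i\geq q_i.
\end{equation}

\begin{rem}[Two competitors]
Let $r=2$, $c_{12},c_{21}\geq0$ and $x^*\in(0,\infty)^2$. Let $a$ be constant, and let $\xi$ have independent centred Gaussian coordinates with variances $\sigma_i^2$. Then
$$
\theta_1=\frac{2\,(a_1-a_2c_{12}/c_{22})}{\sigma_1^2+\sigma_2^2c_{12}^2/c_{22}^2},
$$
and symmetrically for $\theta_2$. Indeed, the right side is $\ell_{\{1\}}(e_1)$, the optimal choice being $q_2=-c_{12}q_1/c_{22}$. It bounds $\theta_1$ from above, by the straight path. It is at most $2a_1/\sigma_1^2$, so~\eqref{eq:linear} applies to $\ell_{\{1\}}(e_1)e_1$ and gives the lower bound.
\end{rem}

\begin{rem}[An extinction cascade]
In general $\theta$ cannot be computed by making one species rare at a time. Consider a prey and a predator with
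$$
b_1=3,\qquad d_1=x_1+\tfrac{11}2x_2,\qquad b_2=3x_1,\qquad d_2=4+x_2,
$$
and let $\xi$ be centred Gaussian with covariance $2\,\mathrm{Id}$. Then $\{\psi\leq0\}$ is the disc with centre $(\frac32,-2)$ and radius $\frac52$. Theorem~\ref{thm:two} gives $\ell_{\{1\}}(e_1)=\frac45$ and $\ell_{\{2\}}(e_2)=\frac12$, attained at $(\frac45,-\frac{22}5)$ and $(\frac32,\frac12)$. The point $q=(\frac45,\frac25)$ lies on the circle, with outward normal $(-7,24)$. So~\eqref{eq:linear} applies to $q$, and the broken path $0\to(\frac7{24},0)\to(0,1)$ has cost $\frac25$. Hence
$$
\theta_1=\tfrac45,\qquad\theta=\theta_2=\tfrac25<\min\big(\ell_{\{1\}}(e_1),\ell_{\{2\}}(e_2)\big).
$$
Along this optimal path the prey first collapses to about $K^{17/24}$ individuals, and the predator dies out while the prey recovers.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $I$ be the complement of $J$, and start $Y^J$ from $0$. By (H3),
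$$
Y_t^J=-\Sigma_t+\Gamma U_t,\qquad\Sigma_t=\sum_{k=1}^t(\xi_k+a(\zeta_k)),
$$
where $U_t\in\RR_+^I$ is the integral of the densities over the first $t$ seasons. By~\eqref{eq:g}, the increment of the $j$-th coordinate of $U$ during year $t$ is at most $C\min(\chi_t,e^{C\chi_t-Y_{t-1,j}^J})$. We prove that
$$
\Lambda_J(p)=\min\{\psi(q):q_J=p,\ (\Gamma^Tq)_I\leq0\}.
$$
If $q$ is admissible and $|(Y_t^J)_I|\leq a_0$, then $p\cdot Y_t^J\leq-q\cdot\Sigma_t+C$. Thus $\Lambda_J(p)\leq\psi(q)$.

For the converse, note that the principal submatrices of $\Gamma$ are invertible by (H4), and that $\psi$ is smooth and coercive by (H2). So there is a minimizer $q$, and a Lagrange multiplier $u\in\RR_+^I$ with
$$
(\nabla\psi(q)+\Gamma u)_I=0,\qquad u\cdot\Gamma^Tq=0.
$$
Tilt the law of each environment by $e^{-q\cdot(\xi+a(\zeta))-\psi(q)}$. Under the new law, almost surely, $-\Sigma_t/t\to\nabla\psi(q)$, the averages of the $\chi_k$ converge, and $\max_{k\leq t}\chi_k=o(t)$. Hence the paths $s\mapsto t^{-1}((Y_{\lfloor ts\rfloor}^J)_I,U_{\lfloor ts\rfloor})$ on $[0,1]$ have uniformly convergent subsequences. Any limit $(\bar y,\bar U)$ is Lipschitz and satisfies
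$$
\bar y(s)=\big(\Gamma(\bar U(s)-su)\big)_I\geq0,\qquad\bar U_j'=0\ \text{ where }\bar y_j>0.
$$
Since $\bar y_j'=0$ almost everywhere on $\{\bar y_j=0\}$, we have $\bar U_j'\bar y_j'=0$ almost everywhere. Therefore
$$
\int_0^1\sum_{j,k\in I}w_j(\bar U_j'-u_j)c_{jk}(\bar U_k'-u_k)\,ds=-\sum_{j\in I}w_ju_j\bar y_j(1)\leq0.
$$
By (H4), $\bar U'=u$ and $\bar y=0$. So, almost surely under the tilted law, $(Y_t^J)_I=o(t)$ and $p\cdot Y_t^J=-q\cdot\Sigma_t+o(t)$. Returning to the original law, for $\eta>0$ and large $t$,
$$
\EE_0\big[e^{p\cdot Y_t^J};\ |(Y_t^J)_I|\leq\eta t\big]\geq\tfrac12e^{t(\psi(q)-\eta)}.
$$
By~\eqref{eq:step}, the chain then reaches $B((Y_t^J)_J)$ in $\lceil\eta t\rceil$ further steps with probability at least $c^{\lceil\eta t\rceil}$. Letting $t\to\infty$ and $\eta\to0$, we get $\Lambda_J(p)\geq\psi(q)$. The formula for $\cC_J$ follows.

Suppose that $x^*\in(0,\infty)^r$. Given $J$, choose $v$ with $v_J=x_J^*$ such that $q=wv$ satisfies $(\Gamma^Tq)_I=0$. Then $-q\cdot\nabla\psi(0)=q\cdot\Gamma x^*=q\cdot\Gamma v>0$. So $\delta(wx^*)_J\in\cC_J$ for small $\delta>0$, and $\theta>0$ by~\eqref{eq:linear}. Conversely, if $\theta>0$, the increment $Y_1-Y_0$ is integrable under $\pi$, and it has mean $0$ by stationarity. Hence $x^*=\EE_\pi U_1\in(0,\infty)^r$.
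\end{proof}

\section{Invasion rates and models with discrete generations}
\label{sec:ext}

We end with two short complements to Section~\ref{sec:one}.

\bigskip\noindent\textbf{The invasion criterion.} The usual sufficient condition for stochastic persistence~\cite{SBA,HN,BS} implies that a finite community coexists for a polynomial time. The first half of the proof is the standard averaging argument of those papers.

\begin{prop}
Under Assumption~\ref{hyp1}, suppose that there is $q\in(0,\infty)^r$ such that $q\cdot\EE_\mu S_1>0$ for every stationary distribution $\mu$ of $X$ carried by the boundary of $\RR_+^r$. Then $\theta>0$.
\end{prop}

\begin{proof}
The set $F=\{x\in[0,M]^r:\min_ix_i=0\}$ is compact and invariant, and $x\mapsto\EE_xS_t$ is continuous. Suppose that for each $t$ there is $x_t\in F$ with $q\cdot\EE_{x_t}S_t\leq0$. Then any limit point of the measures $t^{-1}\sum_{k<t}\PP_{x_t}(X_k\in\cdot)$ is stationary and contradicts the assumption. So $\min_Fq\cdot\EE_xS_t>0$ for some $t$, and $\sup_F\EE_xe^{-\kappa q\cdot S_t}\leq1$ for small $\kappa>0$. By the Markov property, $\EE_xe^{-\kappa q\cdot S_k}$ is bounded in $k$ and $x\in F$. On the event defining $\Lambda_J$, the coordinates of $S_k$ outside $J$ are bounded. Thus $\kappa q_J\in\cC_J$ for all $J\neq\emptyset$, and~\eqref{eq:linear} applies.
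\end{proof}

\noindent\textbf{Poisson difference equations.} Suppose now that, given $N_t$ and the next environment $(\xi,\zeta)$, the coordinates of $N_{t+1}$ are independent Poisson variables with mean vector
$$
N_t\exp\big(\xi+g(N_te^\xi/K,\zeta)\big),
$$
for a given measurable function $g$. An example is the Beverton--Holt model of competing annual plants, $e^{g_i}=\lambda_i(\zeta)/(1+\sum_jc_{ij}(\zeta)x_j)$, with bounded nonnegative coefficients and with $\lambda_i$ and $c_{ii}$ bounded away from $0$.

\begin{prop}
Assume (H2). Assume also that $g$ is locally Lipschitz in $x$ uniformly in $\zeta$, that $xe^{g(x,\zeta)}$ is bounded, and that $|g(x,\zeta)|\leq C\log(2+|x|)$. Then the conclusions of Theorems~\ref{thm:one} and~\ref{thm:meta} hold for this model.
\end{prop}

\begin{proof}
The study of $X$ used only these properties of $g$. The Poisson means are at most $MK/2$ if $M$ is large, so Proposition~\ref{prop:year}(a) follows from Chernoff's bound. When $|n|\leq MK$, they lie between $n_ie^{-\chi}$ and $n_ie^\chi$. This gives Proposition~\ref{prop:year}(b), the bound~\eqref{eq:layer}, and $P(n,n)\geq c$ for $n=(1,\ldots,1)$. Proposition~\ref{prop:year}(c) is the law of large numbers for Poisson variables. Finally, $P$ has positive entries, and $(n,\xi)$ acts only through $ne^\xi$. No other property of $N$ was used.
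\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH} F.~Avram, J.~G. Dai and J.~J. Hasenbein. Explicit solutions for variational problems in the quadrant. \emph{Queueing Syst.} 37, 2001.

\bibitem{BS} M.~Bena\"im and S.~J. Schreiber. Persistence and extinction for stochastic ecological models with internal and external variables. \emph{J. Math. Biol.} 79, 2019.

\bibitem{CV15} N.~Champagnat and D.~Villemonais. Quasi-stationary distribution for multi-dimensional birth and death processes conditioned to survival of all coordinates. arXiv:1508.03161, 2015.

\bibitem{CV21} N.~Champagnat and D.~Villemonais. Lyapunov criteria for uniform convergence of conditional distributions of absorbed Markov processes. \emph{Stochastic Process. Appl.} 135, 2021.

\bibitem{CCM} J.-R. Chazottes, P.~Collet and S.~M\'el\'eard. On time scales and quasi-stationary distributions for multitype birth-and-death processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55, 2019.

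\bibitem{DE} P.~Dupuis and R.~S. Ellis. The large deviation principle for a general class of queueing systems, I. \emph{Trans. Amer. Math. Soc.} 347, 1995.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{FS} M.~Faure and S.~J. Schreiber. Quasi-stationary distributions for randomly perturbed dynamical systems. \emph{Ann. Appl. Probab.} 24, 2014.

\bibitem{HM} M.~Hairer and J.~C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}. Birkh\"auser, 2011.

\bibitem{HN} A.~Hening and D.~H. Nguyen. Coexistence and extinction for stochastic Kolmogorov systems. \emph{Ann. Appl. Probab.} 28, 2018.

\bibitem{HNS} A.~Hening, D.~H. Nguyen and S.~J. Schreiber. A classification of the dynamics of three-dimensional stochastic ecological systems. \emph{Ann. Appl. Probab.} 32, 2022.

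\bibitem{HQSY} A.~Hening, W.~Qi, Z.~Shen and Y.~Yi. Population dynamics under demographic and environmental stochasticity. \emph{Ann. Appl. Probab.} 34, 2024.

\bibitem{IR} I.~Ignatiouk-Robert. Large deviations for processes with discontinuous statistics. \emph{Ann. Probab.} 33, 2005.

\bibitem{Lande} R.~Lande. Risks of population extinction from demographic and environmental stochasticity and random catastrophes. \emph{Amer. Nat.} 142, 1993.

\bibitem{MT} S.~P. Meyn and R.~L. Tweedie. State-dependent criteria for convergence of Markov chains. \emph{Ann. Appl. Probab.} 4, 1994.

\bibitem{PFCS} J.~Pande, T.~Fung, R.~Chisholm and N.~M. Shnerb. Mean growth rate when rare is not a reliable metric for persistence of species. \emph{Ecol. Lett.} 23, 2020.

\bibitem{PS} A.~Prodhomme and \'E.~Strickler. Large population asymptotics for a multitype stochastic SIS epidemic model in randomly switched environment. arXiv:2107.05333, 2021.

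\bibitem{RO} J.~Ramirez Osorio. Coexistence and extinction in stochastic Lotka--Volterra systems with Volterra--Lyapunov stable interactions. arXiv:2610.28174, 2026.

\bibitem{Schaefer} H.~H. Schaefer. \emph{Banach Lattices and Positive Operators}. Springer, 1974.

\bibitem{Sch} S.~J. Schreiber. Coexistence in the face of uncertainty. arXiv:1512.03970, 2015.

\bibitem{SBA} S.~J. Schreiber, M.~Bena\"im and K.~A.~S. Atchad\'e. Persistence in fluctuating environments. \emph{J. Math. Biol.} 62, 2011.

\bibitem{Zerner} M.~P.~W. Zerner. Directional decay of the Green's function for a random nonnegative potential on $\ZZ^d$. \emph{Ann. Appl. Probab.} 8, 1998.

\end{thebibliography}

\end{document}
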